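\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\DeclareMathOperator{\Lam}{\mathsf{La}}
\DeclareMathOperator{\TSP}{TSP}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sing}{sing}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sbs}{\subseteq}

\title[Lamplighter spaces and products of two trees]{Lamplighter spaces of nontrivial type embed into a product of two trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the following are equivalent for every metric space $X$: (1) $X$ is $\TSP$-efficient, (2) the finite subsets of the lamplighter space $\Lam(X)$ embed into $\Z_2\wr\Z$ with uniformly bounded distortion, (3) $\Lam(X)$ biLipschitz embeds into a product of two $\R$-trees, (4) $\Lam(X)$ has Nagata dimension at most $1$. This removes the snowflake from a theorem of Gartland, Randrianantoanina, and Randrianarivony, and gives the optimal number of trees and the optimal dimension. The least distortion in (3) lies between a multiple and a fixed power of the efficiency constant. We also show that the lamplighter graph over a connected graph $G$ biLipschitz embeds into $\Z_2\wr\Z$ exactly when $G$ has uniformly linear growth.
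\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The lamplighter space $\Lam(X)$ records the lengths of all traveling salesman tours in a metric space $X$. Its geometry depends strongly on $X$. The group $\Lam(\Z)=\Z_2\wr\Z$ biLipschitz embeds into a product of two trees \cite{ST13}, whereas $\Lam(\Z^2)$ does not even embed into $L_1$ \cite{planar}.

Gartland, Randrianantoanina, and Randrianarivony \cite{GRR} call $X$ {\it $\TSP$-efficient} if each finite subset of $X$ has a tour of length at most a constant times its diameter (see \S\ref{sec:prelim} for definitions). Their main theorem \cite[Theorem~1.1]{GRR} shows that this condition is equivalent to each of the following properties of $\Lam(X)$, among others: nontrivial Enflo type, Markov type 2, finite Nagata dimension, and embeddability of every {\it snowflake} into a finite product of $\R$-trees. Their bounds on the number of trees and on the dimension grow with the efficiency constant. They ask whether the snowflake is needed. We show that it is not, and that two trees always suffice.

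\begin{theorem}\label{thm:main}
Let $X$ be a metric space, and equip $\Lam(X)$ with the semimetric $\TSP$. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $X$ is $\TSP$-efficient.
\item The finite subsets of $\Lam(X)$ embed into $\Z_2\wr\Z$ with uniformly bounded distortion.
\item $\Lam(X)$ biLipschitz embeds into a product of two $\R$-trees.
\item $\Lam(X)$ has Nagata dimension at most $1$.
\item The Hamming cubes do not embed into $\Lam(X)$ with uniformly bounded distortion.
\end{enumerate}
Suppose that these hold, and let $K\ge2$ be least such that $X$ is $K$-$\TSP$-efficient. For $m\ge2$, let $c_m$ be the infimal distortion of embeddings of $\Lam(X)$ into products of $m$ $\R$-trees. Then, for a universal constant $C$,
\begin{equation}\label{eq:main}
\frac{K-4}{24m}\le c_m\le K^C.
\end{equation}
\end{theorem}

The equivalence of $(i)$ and $(v)$ is from \cite{GRR}. What is new is that $(i)$ implies $(ii)$--$(iv)$, together with the estimate \eqref{eq:main}.

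Embeddings into finite products of trees without snowflaking were found for lamplighters over cycles by Ostrovskii and Randrianantoanina \cite{OR19}, and over stars and roses by Baudier, Motakis, Schlumprecht, and Zs\'ak \cite{BMSZ21}. The closest earlier result is \cite[Corollary~4.1]{GRR}, which gives $2n$ trees when $X$ is $\TSP$-efficient and biLipschitz embeds into $\R^n$. That method spends two trees on each coordinate, so it needs four already for the circle. Our proof uses no biLipschitz embedding of $X$ into a Euclidean space.

For discrete $X$, the whole lamplighter space embeds into the lamplighter group.

\begin{theorem}\label{thm:discrete}
Let $X$ be a $1$-separated metric space. Then $(\Lam(X),d_{\Lam})$ biLipschitz embeds into $\Z_2\wr\Z$ if and only if $X$ is $\TSP$-efficient. If $X$ is the vertex set of a connected graph, possibly infinite, this happens if and only if $\sup_{x\in X,\,r\ge1}|B(x,r)|/r<\infty$.
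\end{theorem}

In particular, every connected graph of uniformly linear growth itself biLipschitz embeds into $\Z_2\wr\Z$. Combining Theorem~\ref{thm:main} with \cite[Theorem~1.5]{GRR}, we also determine the least number of trees and the Nagata dimension for every lamplighter space.

\begin{theorem}\label{thm:tri}
Every metric space $X$ satisfies exactly one of the following.
\begin{enumerate}[label=(\alph*)]
\item $X$ has Assouad dimension $<1$. Then $\Lam(X)$ has Nagata dimension $0$ and biLipschitz embeds into one $\R$-tree.
\item $X$ is $\TSP$-efficient and has Assouad dimension $1$. Then $\Lam(X)$ has Nagata dimension $1$ and biLipschitz embeds into a product of two $\R$-trees, but not into one. The finite subsets of each of $\Lam(X)$ and $\Z_2\wr\Z$ embed into the other with uniformly bounded distortion.
\item $X$ is not $\TSP$-efficient. Then $\Lam(X)$ has infinite Nagata dimension and biLipschitz embeds into no finite product of $\R$-trees.
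\end{enumerate}
\end{theorem}

We do not determine the best exponent in \eqref{eq:main}, and the one given by our proof is large.

\begin{problem}
Is $c_2$ bounded by a universal multiple of $K$?
\end{problem}

\subsection{The key ingredient}
Let $F$ be a continuous real function on a metric graph $G$. We consider the interval of values of $F$ that cannot be avoided on the way from $x$ to $y$:
\begin{equation}\label{eq:I}
I_F(x,y):=\bigcap\{F(\gamma):\gamma\text{ is a path in $G$ from $x$ to $y$}\}.
\end{equation}
Theorem~\ref{thm:height} says that a graph of linear growth carries a Lipschitz function $F$ for which the length of $I_F(x,y)$ is comparable to $d(x,y)$ at large distances. We use $F(x)$ as the position of a lamplighter on the line. The lamp at $t$ can then store information about the component of $G\setminus F^{-1}(t)$ containing $x$, and about the lamps of $G$ outside that component. This information changes only when $F(x)=t$.

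To construct $F$, we fold $G$ onto a sequence of smaller graphs and then undo the folds one at a time. Whenever strands come apart, we insert tent-shaped excursions of $F$ between them. This never shortens an unavoidable interval, so the lower bounds do not deteriorate. It does lengthen the graph. However, the heaviest strand grows only slightly, and each other strand carries at most half of the weight. This keeps the Lipschitz constant bounded.

The folding is a variant of the inverse systems that Cheeger and Kleiner \cite{CK13} associate to Lipschitz light maps. Lengthening new strands is reminiscent of the slack structures of \cite{GNRS04}. Other borrowed ideas are credited where they occur.

\subsection{Organization}
Definitions and quoted results are in \S\ref{sec:prelim}. In \S\ref{sec:graphs} we place finite $\TSP$-efficient spaces inside graphs of linear growth and prepare these graphs for folding. In \S\ref{sec:height} we construct $F$ and the embedding, and prove Theorem~\ref{thm:main}. Theorems~\ref{thm:discrete} and~\ref{thm:tri} are deduced in \S\ref{sec:apps}.

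\section{Preliminaries}\label{sec:prelim}

The letter $C$ denotes universal constants, which may change from line to line. Balls are closed, and a set is {\it $r$-separated} if its distinct points are at distance at least $r$. We write $|S|$ for the cardinality of a finite set, and also for the length of a real interval or an edge. A map $\varphi$ between semimetric spaces has {\it distortion at most $D$} if $s\,d(x,y)\le d(\varphi x,\varphi y)\le Ds\,d(x,y)$ for some $s>0$ and all $x,y$. Products carry the maximum metric.

\subsection{Lamplighter spaces and $\TSP$-efficiency}
The set $\Lam(X)$ consists of the pairs $(A,x)$ with $A\sbs X$ finite and $x\in X$. Let $\TSP((A,x),(B,y))$ be the least length of a finite sequence that goes from $x$ to $y$ and visits every point of $A\triangle B$. Put
\[
d_{\Lam}((A,x),(B,y)):=\TSP((A,x),(B,y))+|A\triangle B|.
\]
Both quantities are unchanged if $X$ is enlarged. If $X$ is the vertex set of a connected graph, $d_{\Lam}$ is the path metric for two kinds of moves: walking along an edge, and switching the lamp at the current vertex. By $\Z_2\wr\Z$ we mean $(\Lam(\Z),d_{\Lam})$. Otherwise $\Lam(X)$ carries $\TSP$, unless $d_{\Lam}$ is specified.

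The space $X$ is {\it $K$-$\TSP$-efficient} if
\[
\TSP((A,x),(B,y))\le K\diam(\{x,y\}\cup(A\triangle B))
\]
for all $(A,x),(B,y)$. We refer to \cite[\S2]{GRR} for the standard definitions of doubling, Assouad dimension, and Nagata dimension.

\begin{theorem}[{\cite[Lemma~3.6 and Theorems~3.7, 1.1, 1.5]{GRR}}]\label{thm:GRR}
Let $X$ be a metric space.
\begin{enumerate}[label=(\alph*)]
\item If $X$ is $K$-$\TSP$-efficient, $K\geq1$, then an $r$-separated subset of a ball of radius $R\ge r$ has at most $2KR/r$ points. Hence $X$ is $4K$-doubling and has Assouad dimension at most $1$.
\item If $K\ge4$ and $X$ is not $K$-$\TSP$-efficient, then a Hamming cube of dimension greater than $(K-4)/3$ embeds into $\Lam(X)$ with distortion at most $4$.
\item $X$ is $\TSP$-efficient if and only if $\Lam(X)$ has finite Nagata dimension, if and only if the Hamming cubes do not embed into $\Lam(X)$ with uniformly bounded distortion.
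\item $X$ has Assouad dimension $<1$ if and only if $X$ is $\TSP$-efficient and has Nagata dimension $0$, if and only if $\Lam(X)$ has Nagata dimension $0$.
\end{enumerate}
\end{theorem}

\subsection{Trees, Nagata dimension, and snowflakes}\label{sec:trees}
The group $\Z_2\wr\Z$ biLipschitz embeds into a product of two $3$-regular trees \cite{ST13}, see also \cite[\S2.2]{BMSZ21}. It has Nagata dimension $1$ \cite{BDL14}. Embeddability into a product of $m$ $\R$-trees with a given distortion passes from the finite subsets of a semimetric space to the whole space. So does having Nagata dimension at most $m$ with a given constant. See \cite[Remark~2.1 and \S3.6]{GRR}.

We need the following quantitative form of Assouad's theorem, due to Naor and Neiman.

\begin{theorem}[{\cite[Theorem~1.2 and the bounds after it]{NN12}}]\label{thm:NN}
If $(X,d)$ is a finite $K$-doubling metric space, $K\ge2$, then $(X,d^{2/3})$ embeds into Euclidean $\R^n$ with $n\le C\log K$ and distortion at most $C(\log K)^2$.
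\end{theorem}

\subsection{Metric graphs}
Until \S\ref{sec:apps}, graphs are finite and loopless, and multiple edges are allowed. A {\it metric graph} is a connected graph whose edges are intervals of positive length. It carries the path metric $d$ and the length measure $\mu$. It has {\it growth at most $\Lambda$} if $\mu(B(x,r))\le\Lambda r$ for all points $x$ and all $r>0$. We always take $\Lambda\ge2$.

\begin{fact}\label{fact}
Let $G$ be a metric graph.
\begin{enumerate}[label=(\alph*)]
\item If $G$ has growth at most $\Lambda$, then an $r$-separated subset of a ball of radius $R\ge r$ has at most $3\Lambda R/r$ points.
\item If $o\in G$, $u=d(o,\cdot)$, and $W\sbs G$ is Borel, then $\int|W\cap u^{-1}(t)|\,dt=\mu(W)$.
\end{enumerate}
\end{fact}

For (a), if the set has at least two points, the open balls of radius $r/2$ around them are disjoint and have measure at least $r/2$. Part (b) holds because $u$ is piecewise linear with slopes $\pm1$.

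\subsection{The local lemma}
We use the Lov\'asz local lemma in the following form \cite[Chapter~5]{AS}. Consider finitely many events, each determined by some members of a family of independent random variables. Write $E\sim E'$ if $E\ne E'$ share a variable. Suppose that there are $y_E\in[0,1)$ with
\[
\mathbb P(E)\le y_E\prod_{E'\sim E}(1-y_{E'})\qquad\text{for all }E.
\]
Then with positive probability none of the events occurs. The same conclusion holds if every event has probability at most $p$ and fewer than $n$ neighbors, where $3pn\le1$.

\section{$\TSP$-efficiency and graphs of linear growth}\label{sec:graphs}

\subsection{A packing estimate}
Fix a base point $o$ in a metric graph $G$, and let $u=d(o,\cdot)$. Call $x\in G$ an {\it $r$-fork} if some $y\in G$ satisfies
\[
r\le d(x,y)\le2r\qquad\text{and}\qquad|u(x)-u(y)|\le r/2.
\]

\begin{lemma}\label{lem:fork}
For $k\in\Z$, let $Z_k$ be an $8\cdot2^k$-separated set of $2^k$-forks. Let $W$ be a Borel set containing $B(x,3\cdot2^k)$ for all $k$ and all $x\in Z_k$. Then
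\[
\sum_k2^k|Z_k|\le32\mu(W).
\]
\end{lemma}

\begin{proof}
Let $x\in Z_k$ and $r=2^k$. Choose $y$ as above and put $a=\min\{u(x),u(y)\}$. Since $u(x)+u(y)\ge r$, we have $a\ge r/4$. For $t\in J_{k,x}:=[a-r/8,a]$, let $x_t,y_t$ be the points with $u=t$ on fixed geodesics from $x,y$ to $o$. Then $d(x,x_t)+d(y,y_t)\le3r/4$. Hence $x_t,y_t\in B(x,3r)$ and $r/4\le d(x_t,y_t)\le3r$.

Fix $t$. Let $\nu(s)$ be the least number of parts in a partition of the finite set $W\cap u^{-1}(t)$ into sets of diameter less than $s$. Take an optimal partition for $s=r/4$. As $x$ ranges over the points of $Z_k$ with $t\in J_{k,x}$, all the points $x_t,y_t$ lie in different parts. For each such $x$, merge the part of $x_t$ with that of $y_t$. The new parts have diameter less than $4r$, so
\[
|\{x\in Z_k:t\in J_{k,x}\}|\le\nu(2^{k-2})-\nu(2^{k+2}).
\]
The sum of the right side over $k$ is at most $4|W\cap u^{-1}(t)|$. Integrate in $t$ and use Fact~\ref{fact}(b).
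\end{proof}

\subsection{From $\TSP$-efficient spaces to graphs}
We use the greedy spanner of \cite{ADDJS93}. Spanners of small total length in doubling spaces are known \cite{Got15,BLW19}. We need a bound on the length inside every ball, which we prove directly.

\begin{theorem}\label{thm:spanner}
Let $K\ge2$, and let $(X,d)$ be finite, $1$-separated, and $K$-$\TSP$-efficient. Then $X$ is contained in the vertex set of a metric graph $G$ with unit edges and growth at most $K^C$, such that $d\le d_G\le K^Cd$ on $X$.
\end{theorem}

\begin{proof}
By Theorems~\ref{thm:GRR}(a) and~\ref{thm:NN}, we may regard $X$ as a subset of $\R^n$, $n\le C\log K$, in such a way that $w(x,y):=\|x-y\|^{3/2}$ satisfies $d\le w\le Dd$, where $1\le D\le K^C$. We write $B_X$ for balls in $(X,d)$. Put $\kappa=2DK$, and let $t\ge40$ be a number to be chosen.

Process the pairs $\{x,y\}\sbs X$ in nondecreasing order of $w$. Add an edge $xy$ of length $w(x,y)$ whenever the distance from $x$ to $y$ in the current graph exceeds $t\,w(x,y)$. The resulting metric graph $\Gamma$ satisfies $d\le d_\Gamma\le tDd$ on $X$.

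The edges that joined two different components form a spanning tree $T$. Every edge on the path in $T$ from $x$ to $y$ has length at most $w(x,y)$. Call the remaining edges {\it chords}, and let $c(e)$ be the length of a shortest cycle through the chord $e$. The last edge added to a cycle is a longest one, so $c(e)>t|e|$.

\smallskip
{\it Step 1. The edges of $T$ with both ends in $S=B_X(z,R)$ have total length at most $\kappa R$.}

By efficiency, $S$ has a tour of $w$-length at most $\kappa R$. Suppose that $j$ of the edges in question are longer than $r$. Deleting them splits $T$ into $j+1$ components, all of which meet $S$. A step of the tour between two components has $w$-length greater than $r$. So the tour has at least $j$ steps of $w$-length greater than $r$. Integrating in $r$ proves the claim.

\smallskip
{\it Step 2. For $s>0$, at most $\kappa^2(R/s+2)^2$ chords $e$ with both ends in $B_X(z,R)$ satisfy $|e|\le s$ and $c(e)\ge20s$.}

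Among the ends of these chords, choose a maximal set $P$ whose distances in $T$ exceed $4s$. The path in $T$ between the ends of such a chord has length at least $19s$, and its edges have length at most $s$. Thus each point of $P$ starts an edge path in $T$ with length in $[s,2s]$. These paths are disjoint, so Step~1 gives $|P|s\le\kappa(R+2s)$.

Orient each chord, and assign to each of its ends a point of $P$ within $T$-distance $4s$. If two chords $e,e'$ received the same pair, the ends of $e$ would be joined by a walk avoiding $e$ of length at most $8s+s+8s$. This contradicts $c(e)\ge20s$. So there are at most $|P|^2$ such chords.

\smallskip
{\it Step 3. For a suitable $t\le K^C$, the edges of $\Gamma$ with both ends in $B_X(z,R)$ have total length at most $K^CR$.}

Let $\sigma<\infty$ be the least constant such that this length is at most $\sigma R$ for all $z$ and $R$. Fix $z,R$ and consider the chords with both ends in $B_X(z,R)$. By Step~2 with $s=2DR$, those with $c(e)\ge40DR$ have total length at most $18D\kappa^2R$.

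For each of the others, choose a shortest cycle through it. This cycle is isometrically embedded in $\Gamma$, since a shortcut could replace the arc that avoids the chord. All vertices of these cycles lie in $B_X(z,21DR)$, so their union has length at most $21D\sigma R$.

Let $H$ be a component of the union, with its own path metric and any base point. Let $\mathcal C_k$ be the set of chords under consideration that lie in $H$ and satisfy $2^{k+1}\le c(e)<2^{k+2}$. The cycle of $e\in\mathcal C_k$ has two antipodal points equidistant from the base point, by the intermediate value theorem. Hence it contains a $2^k$-fork $x_e$ of $H$. Let $Z_k$ be a maximal $8\cdot2^k$-separated subset of $\{x_e:e\in\mathcal C_k\}$.

If $e,e'\in\mathcal C_k$ and $d_H(x_e,x_{e'})<8\cdot2^k$, then the ends of $e$ are within $12\cdot2^k$ of each end of $e'$. Also $|e|<2^{k+2}/t\le2^k/10$. Step~2 with $s=2^k/10$ therefore gives $|\mathcal C_k|\le(122\kappa)^2|Z_k|$. By Lemma~\ref{lem:fork},
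\[
\sum_k\sum_{e\in\mathcal C_k}|e|\le\frac4t(122\kappa)^2\sum_k2^k|Z_k|\le\frac{C\kappa^2}{t}\mu(H).
\]
Summing over $H$ and adding the edges of $T$, we obtain
\[
\sigma\le\kappa+18D\kappa^2+CD\kappa^2\sigma/t.
\]
Take $t$ to be a large universal multiple of $D\kappa^2$. Then $\sigma\le2\kappa+36D\kappa^2$.

\smallskip
{\it Step 4. At most $21^n$ edges of length at least $64DR$ have an end in $B_X(z,R)$.}

This is the usual angle argument for greedy spanners. Let $xy$ and $x'y'$ be two such edges, added in this order, with $x,x'\in B_X(z,R)$. Put $a=\|y-x\|$ and $b=\|y'-x'\|$. Then $a\le b$ and $\|x-x'\|\le a/10$.

Suppose that the unit vectors $(y-x)/a$ and $(y'-x')/b$ are within $1/10$ of each other. Then $\|y-y'\|\le b-4a/5$. So each of the pairs $\{x,x'\}$ and $\{y,y'\}$ is trivial or was processed before $\{x',y'\}$. When $x'y'$ was added, its ends were therefore at distance at most
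\[
t\Big(\frac a{10}\Big)^{3/2}+a^{3/2}+t\Big(b-\frac{4a}5\Big)^{3/2}\le t\Big(\frac a{10}+\frac a2+b-\frac{4a}5\Big)^{3/2}<tb^{3/2}.
\]
This is a contradiction. Hence the unit vectors are $1/10$-separated, and the claim follows by comparing volumes.

\smallskip
Now let $z\in X$. An edge that meets $B_\Gamma(z,R)$ has an end in $B_X(z,R)$, and meets that ball in length at most $2R$. By Steps~3 and~4,
\[
\mu(B_\Gamma(z,R))\le(65D\sigma+2\cdot21^n)R\le K^CR.
\]
An arbitrary ball of radius $R$ either lies in an edge or lies in $B_\Gamma(z,2R)$ for some $z\in X$. Thus $\Gamma$ has growth at most $K^C$. All its edges have length at least $1$. Rounding the lengths up to integers multiplies distances and growth by at most $2$. Subdivide into unit edges to obtain $G$.
\end{proof}

\subsection{Gradings}
A {\it grading} of a graph assigns an integer to each vertex, so that the values at adjacent vertices differ by exactly $1$. The {\it span} of a subgraph is the difference between its largest and smallest grades.

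The next lemma amounts to constructing a Lipschitz light function, in the sense of \cite{CK13}, with polynomial constants. Choosing coefficients scale by scale with the local lemma is an idea familiar from \cite{NN12}.

\begin{lemma}\label{lem:grading}
Let $G$ be a metric graph with unit edges and growth at most $\Lambda$. Let $Y_0$ be obtained by subdividing each edge at its midpoint. There are $1\le Q\le\Lambda^C$ and a grading of $Y_0$ such that every connected subgraph of span $s$ has at most $Qs$ edges.
\end{lemma}

\begin{proof}
We first find a $2$-Lipschitz function $f:G\to\R$ such that
\begin{equation}\label{eq:light}
\diam Z\le\Lambda^C(1+\diam f(Z))\qquad\text{for all connected }Z\sbs G.
\end{equation}
Fix a base point $o$ and let $u=d(o,\cdot)$. Put $N=2^{14}\Lambda^2$ and $\eps=c\Lambda^{-5}$, where $c>0$ is a small universal constant. Let $\lambda\in[8/\eps,16/\eps]$ be a power of $2$, and call $1,\lambda,\lambda^2,\dots$ the {\it scales}.

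For each scale $r$, choose a maximal $8r$-separated set of $r$-forks. The balls $B(z,12r)$ around its points are the {\it balls of scale $r$}. We index them by $(z,r)$, and there are finitely many in all. Let $g_r(x)$ be the number of balls of scale at most $r$ that contain $x$.

Let $B=B(z,12r)$ have scale $r$. The balls of scale at most $r$ that meet $B$ have centers in $B(z,24r)$. Lemma~\ref{lem:fork} with $W=B(z,27r)$ gives
\[
\int_Bg_r\,d\mu\le12\Lambda\cdot32\cdot27\Lambda r\le Nr.
\]
Thus $\mu(B\cap\{g_r>N\})\le r$. Let $E_B$ be the set of $s\in[9r,11r]$ such that $g_r\le N$ on the sphere of radius $s$ around $z$. It has measure at least $r$. Define
\[
\phi_B(x)=\int_{d(z,x)}^\infty\mathbf 1_{E_B}(s)\,ds.
\]
This function takes values in $[0,2r]$. It is at least $r$ on $B(z,9r)$ and vanishes where $d(z,x)\ge11r$. Almost everywhere, $|\phi_B'|$ is at most the indicator of $B\cap\{g_r\le N\}$. Looking at the largest scale that contributes at a given point, we get $\sum_B|\phi_B'|\le N$ almost everywhere. Put
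\[
f=u+\frac1{4N}\sum_B\xi_B\phi_B,\qquad\xi_B\in[0,1].
\]
For any choice of the coefficients, $f-u$ is $\frac14$-Lipschitz. Define $f_r$ in the same way, using only the balls of scale at least $r$.

By Fact~\ref{fact}(b), for each $B=B(z,12r)$ there are spheres $S_B,S_B'$ around $z$ with at most $12\Lambda$ points each, and with radii in $[8r,9r]$ and $[11r,12r]$, respectively. Working from large scales to small ones, we choose the coefficients so that
\begin{equation}\label{eq:generic}
|f_r(a)-f_r(b)|\ge\eps r\qquad(B\text{ of scale }r,\ a\in S_B,\ b\in S_B').
\end{equation}
To do this, take the coefficients of scale $r$ independent and uniform. The difference $f_r(a)-f_r(b)$ is affine in $\xi_B$ with slope at least $r/(4N)$. So \eqref{eq:generic} fails for a given $B$ with probability at most $(12\Lambda)^2\cdot8N\eps$. Two such events share a variable only if the centers are within $48r$. By Fact~\ref{fact}(a), each event has fewer than $18\Lambda$ neighbors. The local lemma applies if $c$ is small enough.

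A point lies in at most $5\Lambda$ balls of each scale. Hence $|f-f_r|$ is at most the sum of the scales below $r$, which is at most $2r/\lambda\le\eps r/4$. Consequently $|f(a)-f(b)|\ge\eps r/2$ for $a,b$ as in \eqref{eq:generic}.

Let $Z$ be connected with $\diam Z\ge25$. Choose the scale $r$ with $25r\le\diam Z<25\lambda r$, and take $x,y\in Z$ with $d(x,y)=r$. If $|u(x)-u(y)|>r/2$, then $|f(x)-f(y)|\ge r/4$. Otherwise $x$ is an $r$-fork, so it is within $8r$ of the center of a ball $B$ of scale $r$. Since $Z\not\sbs B$, the set $Z$ meets both $S_B$ and $S_B'$. In either case $\diam f(Z)\ge\eps r/2$. This proves \eqref{eq:light}.

Give each vertex $v$ of $G$ the grade $2\lfloor f(v)/2\rfloor$. The grades at the ends of an edge differ by $0$ or $2$. Give its midpoint their common value plus $1$ in the first case, and their average in the second. A connected subgraph $Z\sbs Y_0$ of span $s\ge1$ satisfies $\diam f(Z)\le s+6$. Its number of edges is therefore $2\mu(Z)\le2\Lambda\diam Z\le\Lambda^Cs$.
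\end{proof}

\section{Unavoidable values and embeddings into $\Z_2\wr\Z$}\label{sec:height}

\subsection{Inserting tents}
The set $I=I_F(x,y)$ from \eqref{eq:I} is a compact interval containing $F(x)$ and $F(y)$. It does not depend on the lengths of the edges. Put
\[
\Delta_F(x,y):=2|I|+F(x)+F(y)-2\min I.
\]
Then $2|I|\le\Delta_F(x,y)\le4|I|$. We call $F$ {\it $\eta$-separating} if it is $1$-Lipschitz and $\Delta_F(x,y)\ge\min\{d(x,y),\eta\}$ for all $x,y$. The next lemma transfers this property to a larger graph with no loss in $\eta$.

\begin{lemma}\label{lem:tent}
Let $Y'$ be a metric graph whose edges have length at least $\eta>0$, and let $F':Y'\to\R$ be $\eta$-separating. Let $Y$ be a connected graph. Let $q:Y\to Y'$ be a continuous map that sends each edge $e$ either to a vertex or homeomorphically onto a simple edge path, and let $\lambda(e)$ be the length of $q(e)$. Let $P$ be a subgraph of $Y$, possibly empty or disconnected, that $q$ maps isomorphically onto a subgraph of $Y'$.

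Then there are edge lengths $\ell$ on $Y$, an $\eta$-separating function $F:Y\to\R$, and a continuous map $p:Y\to Y'$ such that:
\begin{enumerate}[label=(\alph*)]
\item $\ell(e)=\lambda(e)$ for the edges of $P$, and $\lambda(e)+4\eta\le\ell(e)\le3\lambda(e)+4\eta$ for all other edges;
\item $p(e)=q(e)$ for every edge $e$;
\item $|I_F(x,y)|\ge|I_{F'}(px,py)|$ for all $x,y\in Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $P$, pull back the lengths by $q$ and put $p=q$. For any other edge $e=ab$, set $\beta_e=\eta+\max_{q(e)}F'$. Divide $e$ into three consecutive pieces, of lengths
\[
2(\beta_e-F'(qa)),\qquad\lambda(e),\qquad2(\beta_e-F'(qb)).
\]
The middle piece, which may be a single point, is the {\it copy}. On it, $p$ runs through $q(e)$ at unit speed. The outer pieces are the {\it tents}. On them, $p$ is constant, equal to $qa$ and $qb$ respectively. The ends of a tent are its {\it feet}, and its midpoint is its {\it peak}.

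On each tent, let $\tau$ be the distance along the tent to the nearer foot, and put $\tau=0$ elsewhere. Define $F=F'\circ p+\tau$. Then $F$ is $1$-Lipschitz, and it equals $\beta_e$ at both peaks of $e$. Property (b) is clear, and (a) holds because $F'$ is $1$-Lipschitz. Fix $x,y\in Y$ and write $I=I_F(x,y)$.

Suppose first that $x,y$ lie on a common tent, in an edge $e$. Then $px=py$, so (c) is trivial. If they lie on the same half of the tent, then $|I|\ge|F(x)-F(y)|\ge d(x,y)$. Otherwise, every path from $x$ to $y$ contains one of the two peaks of $e$. Then $\beta_e\in I$, and $2|I|\ge(\beta_e-F(x))+(\beta_e-F(y))\ge d(x,y)$.

Now suppose that no tent contains both points. A path $\gamma$ from $x$ to $y$ then contains a foot of each tent it meets. Hence $F(\gamma)\supseteq F'(p\gamma)$, and so $I\supseteq I_{F'}(px,py)$. This proves (c), and also
\begin{equation}\label{eq:Delta}
\Delta_F(x,y)\ge\Delta_{F'}(px,py)+\tau(x)+\tau(y).
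\end{equation}
We partition the set $\{\tau=0\}$ into {\it rooms}: the subgraph $P$, the individual vertices outside $P$, and the individual copies. Let $x'=x$ if $\tau(x)=0$, and otherwise let $x'$ be a nearer foot of the tent containing $x$. Define $y'$ likewise.

Assume that $x',y'$ lie in the same room. The map $p$ is a length preserving homeomorphism from this room onto a subgraph of $Y'$. A geodesic of length less than $\eta$ between two points of a subgraph stays in that subgraph, since it contains no whole edge. So if $d(px,py)<\eta$, we can lift the geodesic and get $d(x,y)\le d(px,py)+\tau(x)+\tau(y)$. Whether or not $d(px,py)<\eta$, inequality \eqref{eq:Delta} gives $\Delta_F(x,y)\ge\min\{d(x,y),\eta\}$.

Finally, assume that $x',y'$ lie in different rooms. By symmetry, we may suppose that the room $R$ of $x'$ is not $P$. Every path from $x$ to $y$ contains the peak of some tent with a foot in $R$. As $R$ is a vertex or a copy, $F\ge F'(px)+\eta$ at all these peaks. Since $F'(px)\in I$, it follows that $I\supseteq[F'(px),F'(px)+\eta]$. Hence $\Delta_F(x,y)\ge\eta$.
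\end{proof}

\subsection{Key technical result}

\begin{theorem}\label{thm:height}
Let $G$ be a metric graph with unit edges and growth at most $\Lambda$. There is a $1$-Lipschitz function $F:G\to\R$ such that
\[
d(x,y)\le\Lambda^C(1+|I_F(x,y)|)\qquad\text{for all }x,y\in G.
\]
\end{theorem}

\begin{proof}
{\it Step 1. Folding.} Let $Y$ be a connected graded graph with at least one edge. Call a vertex even or odd according to its grade. An odd vertex is {\it passing} if it has neighbors of two different grades. Consider the equivalence relation on even vertices generated by the pairs that have the same grade and a common neighbor.

We define a graph $Y'$. Its vertices are the equivalence classes, graded by half the grade of their members. Its edges are the passing vertices. Each of them joins the class of its lower neighbors to the class of its upper neighbors. The neighbors of any other odd vertex lie in a single class, so $Y'$ is connected. It has at most half as many edges as $Y$.

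For a vertex $w$ of $Y'$, let $E_w$ be the set of edges of $Y$ whose even end belongs to $w$. These sets partition the edges of $Y$, and each forms a connected subgraph. A {\it half-edge} of $Y'$ is a pair $h=(w,e)$, where $e$ is an edge at $w$. Its {\it children} are the edges in $E_w$ whose odd end is $e$. The edges of $Y$ whose odd end is not passing are called {\it collapsed}.

Every half-edge has a child, so $|E_w|\ge\deg w$. Call $w$ {\it regular} if equality holds, and {\it singular} otherwise. If $w$ is regular, then each half-edge at $w$ has exactly one child and $E_w$ contains no collapsed edge. In this case the edges of $E_w$ have distinct odd ends, so the class $w$ is a single vertex of $Y$.

For a connected subgraph $Z\sbs Y'$, let $Z^*\sbs Y$ be the subgraph formed by the sets $E_w$ with $w\in Z$. It is connected. If $Z$ has span $s$, then $Z^*$ has span at most $2s+2$. Write $E(Z)$ for the edge set of $Z$, and $\sing(Z)$ for its number of singular vertices. Then
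\[
|E(Z^*)|\ge2|E(Z)|+\sing(Z).
\]

Start from the graded graph $Y_0$ of Lemma~\ref{lem:grading}, and put $Y_{k+1}=Y_k'$ until $Y_n$ is a single vertex. Given a connected subgraph $Z_k\sbs Y_k$ of span $s$, put $Z_j=Z_{j+1}^*$ for $j<k$. The span of $Z_0$ is at most $2^k(s+2)$. Therefore
\begin{equation}\label{eq:carleson}
2^k|E(Z_k)|+\sum_{j<k}2^j\sing(Z_{j+1})\le|E(Z_0)|\le Q\,2^k(s+2).
\end{equation}
Taking for $Z_k$ the edges at one vertex shows that all degrees in $Y_k$ are at most $4Q$.

\smallskip
{\it Step 2. Weights.} Give each edge of $Y_0$ the weight $\theta=1$. For a half-edge $h=(w,e)$ of $Y_{k+1}$, let $\theta(h)$ be the sum of the weights of its children, increased by $1$ if $w$ is singular. The weight of an edge of $Y_{k+1}$ is the average of the weights of its two half-edges. By the bound on degrees,
\[
2\sum_{e\in E(Z_{j+1})}\theta(e)\le\sum_{e\in E(Z_j)}\theta(e)+4Q\sing(Z_{j+1}).
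\]
Let $Z_k$ be a single edge $e$. Multiply by $2^j$, sum over $j<k$, and apply \eqref{eq:carleson}. This gives $\theta(e)\le3Q(1+4Q)\le15Q^2$. Hence all edges and half-edges satisfy
\[
1\le\theta\le M:=30Q^2.
\]

\smallskip
{\it Step 3. Unfolding.} Put $\eta_k=2^{k-1}M^{-4}$. By downward induction on $k$, we construct edge lengths $\ell$ on $Y_k$ and an $\eta_k$-separating function $F_k:Y_k\to\R$ such that
\begin{equation}\label{eq:budget}
2\eta_k\le\ell(e)\le2^k\theta(e)^{-3}\qquad(e\in E(Y_k)).
\end{equation}
Take $F_n=0$. Suppose that the construction has been made for $k+1$, and write $\eta=\eta_k$. If an edge $e$ of $Y_{k+1}$ has half-edges $h,h'$, then convexity gives
\[
4\eta\le\ell(e)\le2^k\theta(h)^{-3}+2^k\theta(h')^{-3}.
\]
Both terms on the right are at least $2\eta$. We may thus cut each edge at one point into two arcs, which we identify with its half-edges, so that their lengths satisfy
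\[
2\eta\le\ell(h)\le2^k\theta(h)^{-3}.
\]
Cut each half-edge at a singular vertex $w$ once more, at distance $\eta$ from $w$. All edges of this subdivision of $Y_{k+1}$ have length at least $\eta$.

Define $q:Y_k\to Y_{k+1}$ as follows. Each child of a half-edge $h=(w,e)$ is mapped homeomorphically onto $h$, with its even end going to $w$. Each collapsed edge in $E_w$ is mapped to $w$.

For each half-edge at a singular vertex, choose a child of greatest weight and call it {\it heavy}. Call the other children of that half-edge {\it light}. Subdivide each heavy child at the preimage of the second cut. Let $P$ be formed by the edges in the sets $E_w$ with $w$ regular, together with the part of each heavy child that contains its odd end. Regular classes are singletons, and distinct passing vertices go to distinct points. So $q$ maps $P$ isomorphically onto a subgraph of the subdivision.

Apply Lemma~\ref{lem:tent} to the two subdivided graphs and $F_{k+1}$. We obtain lengths on $Y_k$, an $\eta$-separating function $F_k$, and a map $p_k:Y_k\to Y_{k+1}$. The lower bound in \eqref{eq:budget} is immediate. For the upper bound, let $e$ be an edge of $Y_k$. Unless $e$ is collapsed, let $h$ be the half-edge of which it is a child.
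\begin{itemize}
\item If $h$ is at a regular vertex, then $\ell(e)=\ell(h)$ and $\theta(e)=\theta(h)$.
\item If $e$ is light, then $\theta(e)\le\theta(h)/2$, so
\[
\ell(e)\le3\ell(h)+4\eta\le5\ell(h)\le2^k\theta(e)^{-3}.
\]
\item If $e$ is heavy, then only a piece of length $\eta$ is lengthened, and $\theta(e)\le\theta(h)-1$. So
\[
\ell(e)\le\ell(h)+6\eta\le2^k\big(\theta(h)^{-3}+3M^{-4}\big)\le2^k(\theta(h)-1)^{-3}\le2^k\theta(e)^{-3}.
\]
\item If $e$ is collapsed, then $\ell(e)=4\eta\le2^kM^{-3}$.
\end{itemize}
This completes the induction.

\smallskip
{\it Step 4. Conclusion.} The edges of $Y_0$ have new lengths at most $1$, and have length $1/2$ in $G$. Identify the two graphs linearly on each edge. Then $F=F_0/2$ is $1$-Lipschitz on $G$.

Given $x,y\in G$, put $x_0=x$ and $x_{k+1}=p_k(x_k)$, and define $y_k$ likewise. Let $k\le n$ be least such that $d_{Y_k}(x_k,y_k)<\eta_k$. By \eqref{eq:budget}, $x_k$ and $y_k$ lie in a connected subgraph $Z_k$ with at most two edges.

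By Lemma~\ref{lem:tent}(b), $p_j$ maps each edge of $E_w$ to $w$ or onto a half-edge at $w$. If this image meets a subgraph $Z$ of $Y_{j+1}$, then $w\in Z$. Thus $p_j^{-1}(Z)\sbs Z^*$, and it follows that $x,y\in Z_0$. By \eqref{eq:carleson}, $d_G(x,y)\le4Q\,2^k$. This suffices if $k=0$. If $k\ge1$, then Lemma~\ref{lem:tent}(c) and the minimality of $k$ give
\[
2|I_F(x,y)|\ge|I_{F_{k-1}}(x_{k-1},y_{k-1})|\ge\eta_{k-1}/4=2^{k-4}M^{-4}.
\]
Hence $d_G(x,y)\le128QM^4|I_F(x,y)|$.
\end{proof}

\subsection{Embeddings}
We now turn $F$ into an embedding. Only boundedly many bits can be stored at each level, so the lamps must be compressed. We do this with a random linear code, in the spirit of Schulman's tree codes \cite{Sch96}.

\begin{theorem}\label{thm:emb}
Let $K\ge2$, and let $X$ be $1$-separated and $K$-$\TSP$-efficient. There is a map $\Psi:\Lam(X)\to\Z_2\wr\Z$ such that
\[
K^{-C}d_{\Lam}(v,v')\le d_{\Lam}(\Psi v,\Psi v')\le K^Cd_{\Lam}(v,v')\qquad(v,v'\in\Lam(X)).
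\]
\end{theorem}

\begin{proof}
We may assume that $X$ is finite. Indeed, $X$ is countable by Theorem~\ref{thm:GRR}(a). Exhaust it by finite sets, and translate their embeddings so that one fixed point goes to the identity. Balls in $\Z_2\wr\Z$ are finite, so a subsequence converges pointwise.

By Theorem~\ref{thm:spanner}, we may then replace $X$ by the vertex set $V$ of a graph $G$ with unit edges and growth at most $\Lambda\le K^C$. Put $\alpha=\lceil3\Lambda\rceil$. A ball of radius $R\ge1$ contains at most $\alpha R$ vertices.

Take $F$ from Theorem~\ref{thm:height}, add a constant so that $F\ge1$, and put $H=\lfloor F\rfloor$ on $V$. An edge {\it crosses} $t\in\Z$ if $H$ takes the values $t$ and $t+1$ at its ends. Let $G_t$ be obtained from $G$ by deleting these edges. For $x,y\in V$, let $J(x,y)$ be the set of $t$ for which $x,y$ lie in different components of $G_t$. Equivalently, $\min_\gamma H\le t<\max_\gamma H$ for every edge path $\gamma$ from $x$ to $y$. So $J(x,y)$ is an interval of positive integers with at least $|I_F(x,y)|-2$ elements. Writing $n(x,y)$ for its cardinality, we get
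\begin{equation}\label{eq:J}
d(x,y)\le L(1+n(x,y)),\qquad\text{where }1\le L\le K^C.
\end{equation}
Set $L_1=272\alpha L^2$ and $q=\lceil2\alpha L_1\rceil$.

Let $\mathcal W$ be the set of pairs $(\omega,t)$, where $\omega:\Z\to(\F_2^q)^3$ has finite support and $t\in\Z$. Give it the metric
\[
\rho((\omega,t),(\omega',t'))=\diam\big(\{t,t'\}\cup\{\omega\ne\omega'\}\big)+\mathbf 1_{\omega\ne\omega'}.
\]
Write $\omega(j)$ on the lamps $3qj,\dots,3qj+3q-1$, and place the lamplighter at $3qt$. This maps $\mathcal W$ into $\Z_2\wr\Z$ with $\rho\le d_{\Lam}\le9q\rho$. It therefore suffices to embed $\Lam(V)$ into $\mathcal W$.

\smallskip
{\it Step 1. Recording the position.} Suppose that $G_t$ is disconnected, and let $r$ be the largest power of $2$ dividing $t$. Call a component of $G_t$ {\it large} if its vertex set has diameter at least $r$ in $G$. We color the large components by nonzero elements of $\F_2^q$, so that those whose vertex sets are within distance $16Lr$ get different colors.

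This can be done greedily, in order of nonincreasing diameter. Indeed, let the current component have diameter $s\ge r$, and fix one of its vertices. Each earlier component within distance $16Lr$ has at least $s/2$ vertices in the ball of radius $18Ls$ around that vertex. So there are at most $36\alpha L<2^q-1$ such components.

Give the other components the color $0$, and let $a_t(x)$ be the color of the component of $x$. If $G_t$ is connected, put $a_t=0$. We claim that
\begin{equation}\label{eq:position}
d(x,y)>8L\ \Longrightarrow\ a_t(x)\ne a_t(y)\text{ for some $t$ with }|t-H(x)|\ge\frac{d(x,y)}{6L}.
\end{equation}
By \eqref{eq:J}, $n(x,y)\ge8$. Choose a power of two $r\geq1$ with $8r\le n(x,y)<16r$. Then $d(x,y)\le16Lr$. The interval $J(x,y)$ contains four consecutive odd multiples of $r$, and one of them satisfies $|t-H(x)|\ge3r$. The component of $x$ in $G_t$ contains an end of an edge crossing $t$. Its diameter is thus at least $3r-1\ge r$, so it is large. Hence $a_t(x)\ne a_t(y)$, which proves \eqref{eq:position}.

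\smallskip
{\it Step 2. Recording the lamps.} Let $\xi_{z,t}$, for $z\in V$ and $t\in\Z$, be independent and uniform in $\F_2^q$. Put
\[
b_t(A,x)=\sum_{z\in A:\ t\in J(x,z)}\xi_{z,t}.
\]
Then $b_t(A,x)+b_t(B,x)=b_t(A\triangle B,x)$. For $\emptyset\ne S\sbs V$ and $x\in V$, call $R=\max_{z\in S}d(x,z)$ the {\it radius} of $(S,x)$. We claim that the $\xi_{z,t}$ can be fixed so that, for all such pairs,
\begin{equation}\label{eq:lamps}
R\ge8L\ \Longrightarrow\ b_t(S,x)\ne0\text{ for some $t$ with }|t-H(x)|\ge\frac R{4L}.
\end{equation}
Let $R\ge8L$, and let $z\in S$ attain the radius. By \eqref{eq:J}, at least $R/(2L)-2\ge R/(4L)$ elements $t\in J(x,z)$ satisfy $|t-H(x)|\ge R/(4L)$. For these $t$, the values $b_t(S,x)$ are independent and uniform. Since $q\ge20\alpha L$, the event $E$ that \eqref{eq:lamps} fails for $(S,x)$ has probability at most $32^{-\alpha R}$. It depends only on the variables $\xi_{z,t}$ with $z\in S$.

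Put $y_E=16^{-\alpha R}$. A given vertex belongs to $S$ for at most $\alpha R\,2^{\alpha R}\le4^{\alpha R}$ pairs $(S,x)$ of radius $R$. Over all events involving this vertex, the sum of the $y_E$ is therefore at most $1/2$, and the product of the $1-y_E$ is at least $1/2$. As $|S|\le\alpha R$, we get
\[
y_E\prod_{E'\sim E}(1-y_{E'})\ge16^{-\alpha R}\,2^{-\alpha R}\ge\mathbb P(E).
\]
The local lemma proves the claim.

\smallskip
{\it Step 3. The embedding.} Define $\Phi:\Lam(V)\to\mathcal W$ by
\[
\Phi(A,x)=\Big(\big(a_t(x),b_t(A,x),0\big)_{t\in\Z},\ H(x)\Big).
\]
Switching the lamp at $x$ does not change $\Phi$, because $J(x,x)=\emptyset$. Walking along an edge changes the symbol at $t$ only if the edge crosses $t$. Thus $\Phi$ is $2$-Lipschitz for $d_{\Lam}$.

Let $\rho_0=\rho(\Phi(A,x),\Phi(B,y))$. By \eqref{eq:position}, $d(x,y)\le8L(1+\rho_0)$. Hence
\[
\rho(\Phi(A,x),\Phi(B,x))\le\rho_0+2d(x,y)\le17L(1+\rho_0).
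\]
By \eqref{eq:lamps}, the set $A\triangle B$ lies in the ball of radius $R=68L^2(1+\rho_0)$ around $x$. Walking around a spanning tree of the vertices of this ball gives
\[
d_{\Lam}((A,x),(B,y))\le3\alpha R+d(x,y)\le L_1(1+\rho_0).
\]

In particular, a fiber of $\Phi$ has diameter at most $L_1$. It therefore has at most $\alpha L_12^{\alpha L_1}\le2^q$ points. Label the points of each fiber injectively by elements of $\F_2^q$. Define $\Psi(A,x)$ from $\Phi(A,x)$ by writing the label of $(A,x)$ in the third coordinate of the symbol at $H(x)$. For distinct points, the distance between the new images lies between $\max\{1,\rho_0\}$ and $\rho_0+1$. Hence it lies between $d_{\Lam}/(2L_1)$ and $3d_{\Lam}$.
\end{proof}

\subsection{The main characterization}
The lower bound in \eqref{eq:main} comes from the standard necklace form of the Borsuk--Ulam argument \cite[\S3.2]{Mat03}. See \cite{CTX} for related lower bounds on tree covers.

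\begin{lemma}\label{lem:cube}
Every embedding of the Hamming cube $\{0,1\}^n$ into a product of $m$ $\R$-trees has distortion at least $n/(2m)$.
\end{lemma}

\begin{proof}
Rescale so that the embedding $\varphi$ is $1$-Lipschitz. Replace each tree by the finite tree spanned by the corresponding coordinates of the image. Complete $\R$-trees are hyperconvex \cite{Kirk98}, so $\varphi$ extends to a $1$-Lipschitz map on $([0,1]^n,\|\cdot\|_1)$.

For $s=(s_0,\dots,s_{2m})\in S^{2m}$, cut $[0,n]$ into consecutive intervals of lengths $ns_0^2,\dots,ns_{2m}^2$. Let $v_j(s)$ be the length of the part of $[j-1,j]$ covered by the intervals with $s_i>0$. The map $v:S^{2m}\to[0,1]^n$ is continuous and satisfies $v(-s)=\mathbf 1-v(s)$. At most $2m$ coordinates of $v(s)$ are not integers.

A product of $m$ finite trees embeds topologically into $\R^{2m}$. By the Borsuk--Ulam theorem, $\varphi(v(s))=\varphi(\mathbf 1-v(s))$ for some $s$. Choose $a\in\{0,1\}^n$ with $\|a-v(s)\|_1\le m$. The points $a$ and $\mathbf 1-a$ are at distance $n$, and their images are at distance at most $2m$.
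\end{proof}

We also need to compare the two distances on $\Lam(X)$. Put $\pi(A,x)=(A\setminus\{x\},x)$. This map preserves $\TSP$ and identifies exactly the points at $\TSP$-distance $0$. If $X$ is $1$-separated, then nonzero values of $\TSP$ are at least $1$, and $d_{\Lam}\le2\TSP+1$. In that case,
\begin{equation}\label{eq:pi}
\TSP(v,v')\le d_{\Lam}(\pi v,\pi v')\le3\TSP(v,v')\qquad(v,v'\in\Lam(X)).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X$ be $K$-$\TSP$-efficient, $K\ge2$. A finite subset of $\Lam(X)$ lies in $\Lam(X')$ for some finite $X'\sbs X$. Rescale $X'$ to be $1$-separated, which does not affect its efficiency. By \eqref{eq:pi} and Theorem~\ref{thm:emb}, $\Psi\circ\pi$ embeds $\Lam(X')$ into $\Z_2\wr\Z$ with distortion at most $K^C$. This proves $(i)\Rightarrow(ii)$.

The facts recalled in \S\ref{sec:trees} give $(ii)\Rightarrow(iii)$ and $(ii)\Rightarrow(iv)$, as well as the upper bound in \eqref{eq:main}. Lemma~\ref{lem:cube} gives $(iii)\Rightarrow(v)$. The implications $(iv)\Rightarrow(v)\Rightarrow(i)$ follow from Theorem~\ref{thm:GRR}(c).

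The lower bound in \eqref{eq:main} is trivial if $K\le4$. Otherwise, let $4\le K'<K$. Theorem~\ref{thm:GRR}(b) and Lemma~\ref{lem:cube} give $4c_m\ge(K'-4)/(6m)$. Let $K'\to K$.
\end{proof}

\section{Lamplighter graphs and the least number of trees}\label{sec:apps}

\begin{proof}[Proof of Theorem~\ref{thm:discrete}]
If $X$ is $\TSP$-efficient, apply Theorem~\ref{thm:emb}. Conversely, suppose that $(\Lam(X),d_{\Lam})$ biLipschitz embeds into $\Z_2\wr\Z$. By \eqref{eq:pi}, so does $(\Lam(X),\TSP)$. Hence $X$ is $\TSP$-efficient by Theorem~\ref{thm:main}.

If the vertex set of a connected graph is $\TSP$-efficient, it has uniformly linear growth by Theorem~\ref{thm:GRR}(a). Conversely, suppose that $|B(x,r)|\le\alpha r$ for all $x$ and all $r\ge1$. Let $R=\diam(\{x,y\}\cup(A\triangle B))\ge1$. Walk around a spanning tree of the ball of radius $R$ about $x$, and then go to $y$. This shows that $\TSP((A,x),(B,y))\le(2\alpha+1)R$.
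\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tri}]
The three cases are exclusive and exhaustive by Theorem~\ref{thm:GRR}(a),(d). In case (a), $\Lam(X)$ has Nagata dimension $0$ by Theorem~\ref{thm:GRR}(d). After identifying points at distance $0$, it is biLipschitz equivalent to an ultrametric space \cite[Fact~5.1]{GRR}, so it embeds into an $\R$-tree. Case (c) follows from Theorem~\ref{thm:GRR}(c) and Lemma~\ref{lem:cube}.

Consider case (b). Theorem~\ref{thm:main} gives the embedding into two trees and the embeddings of finite subsets into $\Z_2\wr\Z$. The Nagata dimension of $\Lam(X)$ is at most $1$ by the same theorem, and it is not $0$ by Theorem~\ref{thm:GRR}(d).

We next show, as in \cite[\S5]{GRR}, that $X$ contains the paths $P_n=\{0,\dots,n\}$ with uniformly bounded distortion. Otherwise, by \cite[Theorem~7.2]{TW05}, $X$ is biLipschitz equivalent to $(Y,d^{1-\eps})$ for some metric space $(Y,d)$ and some $\eps\in(0,1)$. Then $Y$ has Assouad dimension $1-\eps$, and hence Nagata dimension $0$. So $X$ has Nagata dimension $0$, contrary to Theorem~\ref{thm:GRR}(d).

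It follows that the spaces $\Lam(P_n)$ embed into $\Lam(X)$ with uniformly bounded distortion. The map $(A,x)\mapsto(2A+1,2x)$ embeds $\Z_2\wr\Z$ into $(\Lam(\Z),\TSP)$ with distortion at most $4$. Therefore the finite subsets of $\Z_2\wr\Z$ embed into $\Lam(X)$ with uniformly bounded distortion.

Finally, consider the points $(A,j)\in\Lam(P_n)$ with $A\sbs\{0,n\}$. After identifying points at distance $0$, they form an isometric cycle of length $4n$. The distortion needed to embed this cycle into a tree tends to infinity with $n$ \cite{RR98}. Hence $\Lam(X)$ does not biLipschitz embed into one $\R$-tree.
\end{proof}

\end{document}
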